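\documentclass[aps,pre,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tx}{t_{\rm x}}
\newcommand{\tp}{t_{\rm p}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Exact Low-Temperature Statistics of Exchange and Persistence in Facilitated Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive low-temperature distributions of exchange and persistence times for the Fredrickson--Andersen (FA) and East models in every dimension $d$. For the FA model, the rate at which a persistent empty site flips is found with a relative error that vanishes with the excitation concentration $c$, uniformly over all times. This determines the weights and shapes of the exchange peaks, the final decay rate, and the amplitudes of all positive moments. The mean persistence times in $d=1$, 2, and 3 are asymptotically $[4-32/(3\pi)]c^{-3}$, $\ln(1/c)/(2\pi c^2)$, and $0.3388\,c^{-2}$. For the East model, the exchange peak at time $c^{-k}$ has weight of order $c^{k-1}$ and is a finite mixture of exponentials. The moment $\av{\tx^m}$ grows as $c^{-m}$ for $0<m<1$ and as $c^{-2}$ for $m=1$, and it is super-Arrhenius for every $m>1$. The derivations involve no closure approximation.
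\end{abstract}

\maketitle

\section{Introduction}

Close to the glass transition, a small region of a liquid alternates between bursts of motion and long periods of rest \cite{ediger}. The Fredrickson--Andersen (FA) and East models \cite{fa,east} produce this intermittency from simple kinetic rules. Two waiting times characterize it. The persistence time $\tp$ runs from an arbitrary instant to the next change of a site, and the exchange time $\tx$ runs between two successive changes.

Jung, Garrahan, and Chandler \cite{jgc} related the distributions of these times. They found $\av{\tx}\sim c^{-2}$ for both models, independently of dimension, where $c$ is the concentration of excitations. Their simulations also showed a triplet of exchange peaks in the FA model, logarithmic oscillations in the East model, and higher moments with noninteger fitted exponents.

Later rigorous work has established the main time scales. Cancrini \emph{et al.} \cite{cmrt} proved that persistence functions decay exponentially. Shapira \cite{shapira} obtained the FA persistence scales $c^{-3}$, $c^{-2}\ln(1/c)$, and $c^{-2}$ for $d=1$, $d=2$, and $d\ge3$, up to undetermined constant factors. These agree with an upper critical dimension of two \cite{jms}. For the East model, the hierarchy of barriers and the leading growth of the relaxation time are known \cite{se,cdg,fmrt,cfm}. The distributions themselves have been treated approximately, by taking FA excitations to be independent walkers \cite{teomy}, as in the classical target problem \cite{sza}, or by factorizing East path probabilities \cite{zha}.

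Here we determine the FA distributions asymptotically exactly, at all times and in all dimensions, and obtain the amplitude of every positive moment. For the East model we determine every Arrhenius peak and the growth of every positive moment. One consequence is that the law $\av{\tx}\sim c^{-2}$, although exact, is carried in the East model by events longer than any power of $1/c$.

Section~\ref{sec2} specifies the models, and Sec.~\ref{sec3} gives variational formulas for the waiting times. The distributions and their moments are presented in Sec.~\ref{sec4}. They are derived for the FA model in Sec.~\ref{sec5} and for the East model in Sec.~\ref{sec6}. Section~\ref{sec7} discusses implications and limitations.

\section{Facilitated Models}
\label{sec2}

Each site $x$ of $\mathbb{Z}^d$ is empty, $n_x=0$, or excited, $n_x=1$. In equilibrium the sites are independent, with $\av{n_x}=c$. In continuous time, site $x$ becomes excited at rate $\epsilon f_x$ and becomes empty at rate $f_x$, where
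\begin{equation}
\epsilon=e^{-1/T}=c/(1-c).
\end{equation}
In the FA model, $f_x=1$ if at least one of the $2d$ neighbors of $x$ is excited, and $f_x=0$ otherwise. In the East model only the $d$ neighbors $x-e_1,\dots,x-e_d$ count. We consider the stationary process on the infinite lattice.

We write $L=\ln(1/c)$, and $A\simeq B$ means $A/B\to1$, as $c\to0$ unless another limit is indicated. The letter $K$ denotes positive constants independent of $c$, and $x\sim y$ denotes neighbors. For a function $g$ of the configuration, $\|g\|^2=\av{g^2}$ and $\nabla_y g=g|_{n_y=1}-g|_{n_y=0}$.

\section{Exchange and Persistence Times}
\label{sec3}

Let $P_n(t)$ and $X_n(t)$ be the probabilities that the persistence time $\tp(n)$ and the exchange time $\tx(n)$ of the origin, in state $n$, exceed $t$. The overall survival functions are $(1-c)P_0+cP_1$ and $X=(X_0+X_1)/2$. We abbreviate $P=P_0$.

While the origin is empty, the other sites evolve with $n_0=0$, and the waiting period ends at rate $\epsilon f_0$. Thus $P(t)=\av{e^{-tH}1}$, where $H$ is the self-adjoint operator on functions of the other sites with quadratic form
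\begin{equation}
\cH(g)=\cD(g)+\epsilon\av{f_0g^2},\qquad
\cD(g)=c\sum_{y\ne0}\av{f_y(\nabla_yg)^2}.
\label{form}
\end{equation}
Just after the origin flips, its surroundings have the equilibrium distribution weighted by $f_0$. Since $H1=\epsilon f_0$, and similarly for an excited origin,
\begin{equation}
X_n(t)=-\av{\tx(n)}P_n'(t),\qquad
\av{\tx(0)}=\frac1{\epsilon\av{f_0}},\qquad
\av{\tx(1)}=\frac1{\av{f_0}}.
\label{XP}
\end{equation}
These are the relations of Ref.~\cite{jgc}. In particular, its mean-field formula $\av{\tx}=1/(2c\av{f_0})$ is exact. For $m>0$,
\begin{equation}
\av{\tx(n)^m}=m\int_0^\infty\dd t\,t^{m-1}X_n(t)=m\av{\tx(n)}\av{\tp(n)^{m-1}}.
\label{mom}
\end{equation}

Our central quantity is the flip rate of a site that has stayed empty for a time $t$, namely $r(t)=-P'(t)/P(t)$. By the spectral theorem, $P_n$ and $X_n$ are mixtures of decaying exponentials. Hence they are convex, $r(t)$ is nonincreasing, and
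\begin{equation}
r(t)\ge\lambda_0\equiv\inf_{\|g\|=1}\cH(g).
\label{lam}
\end{equation}
The infimum may be taken over functions of finitely many sites. We shall often use the fact that when convex or concave functions converge to a smooth limit, their derivatives converge too.

The Laplace transform $\hat P(s)=\av{(s+H)^{-1}1}$ has two variational forms,
\begin{align}
\Sigma(s)&\equiv1/\hat P(s)-s=\min_{\av g=1}\left[s\Var(g)+\cH(g)\right],\label{Sig}\\
J(s)&\equiv s-s^2\hat P(s)=\min_g\left[s\|1-g\|^2+\cH(g)\right].\label{J}
\end{align}
Both minima are attained at multiples of $(s+H)^{-1}1$. The Laplace transform of the density $-P'$ is $\Sigma/(s+\Sigma)=J/s$. Such principles are standard for reversible dynamics \cite{aldous}.

\section{Analysis of the Distributions}
\label{sec4}

\subsection{Peaks and Tails in the FA Model}

An isolated excitation hops to each neighbor at rate close to $c/2$, and it excites an adjacent origin at rate close to $c$. In units of $1/c$, this suggests a walker that jumps at rate $1/2$ to each neighbor other than the origin, and is absorbed at rate 1 while adjacent to the origin. Let $S(u)$ be its survival probability when it starts next to the origin. We show below that
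\begin{equation}
\int_0^\infty\dd u\,e^{-\sigma u}S(u)=\frac{C(\sigma)}{2d\sigma},\qquad
\frac1{C(\sigma)}=\frac{G(\sigma)}{1-\sigma G(\sigma)}-\frac1{2d},
\label{S}
\end{equation}
where
\begin{equation}
G(\sigma)=\int_{[-\pi,\pi]^d}\frac{\dd^dk}{(2\pi)^d}\frac1{\sigma+\omega(k)},\qquad
\omega(k)=\sum_{l=1}^d(1-\cos k_l).
\end{equation}
For $d=1$, $G=[\sigma(\sigma+2)]^{-1/2}$, and $S(u)=e^{-u}I_0(u)\simeq(2\pi u)^{-1/2}$ at large $u$. For $d=2$, $G\simeq\ln(1/\sigma)/(2\pi)$ at small $\sigma$, so the Tauberian theorem \cite{feller} gives $S(u)\simeq\pi/(2\ln u)$. For $d\ge3$, $S(\infty)=C(0)/(2d)>0$.

Set $t_0=1/(c^2L)$. Our main result for the FA model is that, \emph{uniformly in $t$},
\begin{align}
r(t)&\simeq2dc^2S(ct), && 0\le t\le t_0,\quad d\ge1,\label{early}\\
r(t)&\simeq1/\tau, && t_0\le t<\infty,\quad d\ge2,\label{late}\\
r(t)&\simeq-\frac{c^3}{4}\frac{\Phi'(z)}{\Phi(z)}, && t_0\le t<\infty,\quad d=1.\label{late1}
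\end{align}
Here $z=c^3t/8$, and
\begin{equation}
\tau=\begin{cases}L/(2\pi c^2),&d=2,\\[2pt] [G(0)-1/(2d)]/c^2,&d\ge3,\end{cases}
\qquad
\Phi(z)=(1+2z)\,{\rm erfc}\sqrt z-2\sqrt{z/\pi}\,e^{-z}.
\end{equation}
The function $\Phi$ has Laplace transform $(1+\sqrt{1+p})^{-2}$ in the variable $p$. It obeys $1-\Phi\simeq4\sqrt{z/\pi}$ at small $z$, and $\Phi\simeq-\Phi'\simeq e^{-z}/\sqrt{\pi z^3}$ at large $z$.

Integrating $r$, we see that $\tp/\tau$ becomes exponentially distributed for $d\ge2$, while
\begin{equation}
P(8z/c^3)\to\Phi(z)^2,\qquad d=1.
\label{P1}
\end{equation}
Because the errors are uniform, the final decay rate $r(\infty)$, in which $t\to\infty$ before $c\to0$, is asymptotic to $1/\tau$ for $d\ge2$ and to $c^3/4$ for $d=1$.

The exchange times of empty sites follow from Eq.~(\ref{XP}), which gives $X_0\simeq rP/(2dc^2)$. For excited sites we find
\begin{equation}
X_1(t)=\tfrac12e^{-2t}+\tfrac12e^{-dct}+o(1),\qquad
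X_1(t),\,P_1(t)\le Ke^{-ct/K}.
\label{X1}
\end{equation}
For $d\ge2$ there are therefore three peaks, at times of order $1$, $1/c$, and $\tau$. Their weights are asymptotically
\begin{equation}
\frac14,\qquad\frac34-W,\qquad W=\frac1{4dc^2\tau}.
\label{weights}
\end{equation}
For $d=2$, $W=\pi/(4L)$. For $d=3$, Watson's integral $3G(0)=1.51638\ldots$ gives $c^2\tau=0.3388$ and $W=0.246$. For $d=1$ the third peak is replaced by a tail, $X_0\simeq(2\pi ct)^{-1/2}$ for $c^{-1}\ll t\ll c^{-3}$. At fixed $z$ this tail is cut off as $X_0\simeq(c/8)\Phi|\Phi'|$.

\subsection{Hierarchy of Peaks in the East Model}

Let $x\ne0$ have nonnegative coordinates, with sum $|x|$, and define $k(x)$ by $2^{k(x)-1}\le|x|<2^{k(x)}$. Consider the East model in the finite box with corners $-x$ and $0$, with a permanent excitation at $-x$ and no facilitation from outside. The \emph{height} of an allowed flip is the larger of the numbers of excitations before and after it, not counting the permanent one.

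Form an electrical network whose nodes are the configurations. Flips of height below $k(x)$ are short circuits, flips of height $k(x)$ are unit resistors, and higher flips are omitted. Let $\gamma_x$ be the conductance between the empty configuration and the set $\{n_0=1\}$. It is a positive rational number independent of $c$. For every fixed $k\ge1$ and $u>0$, we find
\begin{equation}
X(uc^{-k})\simeq\frac{c^{k-1}}{2d}\sum_{x:\,k(x)=k}\gamma_xe^{-\gamma_xu}.
\label{peaks}
\end{equation}

For $k=1$ the right side is $e^{-u}/2$. The other half of the weight belongs to excited sites and lies at times of order 1. For $d=1$ and $k=2$, the networks reduce to one resistor and to three resistors in series, giving $(c/2)(e^{-u}+e^{-u/3}/3)$. Successive peaks are equally spaced in $\ln t$, and their weights fall by a factor of order $c$. This accounts for logarithmic oscillations of the kind seen in Ref.~\cite{jgc}.

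\subsection{Moments of Exchange and Persistence Times}

Table~\ref{tab} lists the exchange moments. The amplitudes for $d=1$ are
\begin{equation}
A_m=\Gamma(1+m)\left[\frac14+\frac{\Gamma(\frac12-m)}{2^{m+1}\sqrt\pi\,\Gamma(1-m)}\right],\qquad
B_m=\frac{m8^m}{16}\int_0^\infty\dd z\,z^{m-1}\Phi|\Phi'|.
\end{equation}

\begin{table}
\begin{tabular}{|l|c|c|}
\hline
Model & Order & $\av{\tx^m}$\\
\hline\hline
FA, $d=1$ & $0<m<1/2$ & $A_mc^{-m}$\\
 & $m=1/2$ & $L/\sqrt{8\pi c}$\\
 & $m>1/2$ & $B_mc^{1-3m}$\\
\hline
FA, $d\ge2$ & $m>0$ & $\Gamma(1+m)\tau^{m-1}/(4dc^2)$\\
\hline
East, $d\ge1$ & $0<m<1$ & $\Gamma(1+m)/(2c^m)$\\
 & $m=1$ & $1/(2dc^2)$\\
 & $m>1$ & $\exp\{[m-1+o(1)]L^2/(2d\ln2)\}$\\
\hline
\end{tabular}
\caption{Asymptotic exchange moments as $c\to0$ at fixed real $m$. The case $m=1$ is the result of Ref.~\cite{jgc}.}
\label{tab}
\end{table}

The FA entries follow by inserting Eqs.~(\ref{early})--(\ref{late1}) and (\ref{X1}) into Eq.~(\ref{mom}). Excited sites give $\av{\tx(1)^m}\simeq\frac12\Gamma(1+m)(dc)^{-m}$. For $d\ge2$, $S$ is slowly varying, so times below $t_0$ contribute $O(Wt_0^m)$ to $\av{\tx(0)^m}$. Both terms are negligible against the contribution $W\Gamma(1+m)\tau^m$ of the third peak.

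For $d=1$, the uniform estimates give $X_0\le K(1+ct)^{-1/2}e^{-z/2}$. Dominated convergence then applies in the variable $ct$ when $m<1/2$, and in $z$ when $m>1/2$. In the first case we use $S(u)=\pi^{-1}\int_0^\pi\dd\theta\,e^{-u(1-\cos\theta)}$. At $m=1/2$, integrating the tail between $c^{-1}$ and $c^{-3}$ gives the logarithm. The East entries are derived in Sec.~\ref{sec6}.

In the same way, the FA persistence moments of order $m>0$ are
\begin{equation}
\av{\tp^m}\simeq\Gamma(1+m)\tau^m\quad(d\ge2),\qquad
\av{\tp^m}\simeq m\left(\frac8{c^3}\right)^m\int_0^\infty\dd z\,z^{m-1}\Phi^2\quad(d=1).
\end{equation}
For $m=1$ the integral is elementary. Write $\Phi(x^2)=-4y'(x)$, where $y$ is the third repeated integral of erfc. Then $y''+2xy'-6y=0$, with $y(0)=1/(6\sqrt\pi)$ and $y'(0)=-1/4$. Multiplying by $y'$ and integrating gives $\int_0^\infty\dd x\,xy'^2=1/64-1/(24\pi)$. Hence
\begin{equation}
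\av{\tp}\simeq\left(4-\frac{32}{3\pi}\right)c^{-3},\qquad d=1.
\end{equation}

\section{Strong Glass Former Models}
\label{sec5}

We now derive Eqs.~(\ref{S}), (\ref{early})--(\ref{late1}), and (\ref{X1}). Sums over sites and bonds $(xy)$ omit the origin unless stated otherwise.

\subsection{Short and Intermediate Times}

Let $h_x$ be the Laplace transform, at $\sigma>0$, of the absorption time density of the walker started at $x$. It is the bounded solution of
\begin{equation}
\sigma h_x=\tfrac12\sum_{y\sim x,\,y\ne0}(h_y-h_x)+{\bf1}_{x\sim0}(1-h_x).
\label{h}
\end{equation}
Let $G_x(\sigma)$ be the Green function of the free walk, so that $G_0=G$ and $(\sigma+d)G_0-dG_e=1$ for $e\sim0$. Substitution shows that $h_x=2G_x/(G_0+G_e)$. This gives Eq.~(\ref{S}), with $C(\sigma)=2d(1-h_e)$. Equation~(\ref{h}) is also the condition for $w=1-h$ to attain the minimum in
\begin{equation}
C(\sigma)=\min_w\Big[\sigma\sum_x(1-w_x)^2+E(w)\Big],\qquad
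E(w)=\tfrac12\sum_{(xy)}(w_x-w_y)^2+\sum_{x\sim0}w_x^2.
\label{C}
\end{equation}
The value of the minimum follows on multiplying Eq.~(\ref{h}) by $h_x$ and summing.

We claim that, for $c\le1/2$ and all $s>0$,
\begin{equation}
\frac1{1+2dc}\le\frac{\Sigma(s)}{c^2C(s/c)}\le1+K\left(c+\frac{c^2}s\right).
\label{sandwich}
\end{equation}

For the lower bound, take any $g$ with $\av g=1$. Define $w_x=\av{g\,|\,n_x=1}$ and $a_{xy}=\av{\nabla_yg\,|\,n_x=1}$. For neighbors, $w_x-w_y=(1-c)(a_{yx}-a_{xy})$, so $\frac12(w_x-w_y)^2\le a_{xy}^2+a_{yx}^2$. Let $\nu_y$ be the number of excited neighbors of $y$. Then $f_y=\sum_{x\sim y}n_x/\nu_y$, with $0/0=0$. The Cauchy--Schwarz inequality and $\av{\nu_y|n_x=1}\le1+2dc$ give
\begin{equation}
\cD(g)=c^2\sum_y\sum_{x\sim y}\av{(\nabla_yg)^2/\nu_y\,|\,n_x=1}
\ge\frac{c^2}{1+2dc}\sum_y\sum_{x\sim y}a_{xy}^2.
\end{equation}
The same step applies to $\epsilon\av{f_0g^2}$, with $g$ in place of $\nabla_yg$. Therefore
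\begin{equation}
c^2E(w)\le(1+2dc)\cH(g).
\label{project}
\end{equation}
Bessel's inequality for the orthogonal functions $n_x-c$ gives $\Var(g)\ge c\sum_x(1-w_x)^2$. The lower bound now follows from Eqs.~(\ref{Sig}) and (\ref{C}).

For the upper bound, take $h$ at $\sigma=s/c$ and use the trial function
\begin{equation}
g=1-\sum_x(n_x-c)h_x+\tfrac12\sum_{(xy)}(n_xn_y-c^2)(h_x+h_y).
\end{equation}
It has mean 1. Put $Z=\sum_xh_x^2$, so that $Z\le C(\sigma)/\sigma$. Expanding $g$ in products of the variables $n_x-c$ shows that
\begin{equation}
\Var(g)\le c(1+Kc)Z,\qquad
\Var(g\,|\,n_x=1)\le KcZ,\qquad
\av{g\,|\,n_x=1}=1-h_x+O(c\sqrt Z).
\end{equation}
The last two estimates give $\epsilon\av{f_0g^2}\le(1+Kc)c^2\sum_{x\sim0}(1-h_x)^2+Kc^3Z$.

If $x$ is the only excited neighbor of $y$, then $\nabla_yg=(h_x-h_y)/2$. Two or more neighbors are excited with probability $O(c^2)$, and in all cases $(\nabla_yg)^2\le K(h_y^2+\sum_{x\sim y}h_x^2)$. Thus $\cD(g)\le\frac12c^2\sum_{(xy)}(h_x-h_y)^2+Kc^3Z$. Adding the terms, $\Sigma(s)\le(1+Kc)c^2C(\sigma)+Kc^3Z$, which proves Eq.~(\ref{sandwich}).

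It remains to invert the transform. Uniformity in Eq.~(\ref{early}) means that it holds along every sequence $c\to0$, $t=t(c)\le t_0$. The case $t=0$ is immediate from $r(0)=\epsilon\av{f_0}$. Otherwise, pass to a subsequence with $ct\to u\in[0,\infty]$. For fixed $p>0$ and $s=p/t$, we have $s/c^2\ge pL\to\infty$. Since $C\le2d$, the transform of $-P'$ is
\begin{equation}
\frac{\Sigma(s)}{s+\Sigma(s)}\simeq\frac{c^2C(s/c)}s,
\end{equation}
and the right side is the transform of $2dc^2S(ct)$. Hence the two decreasing functions of $v$,
\begin{equation}
\frac{-P'(tv)}{2dc^2S(ct)}\qquad\mbox{and}\qquad\frac{S(ctv)}{S(ct)},
\end{equation}
have Laplace transforms with the same limit. If $u<\infty$, the limit is the transform of $S(uv)/S(u)$. If $u=\infty$, it is the transform of $v^{-1/2}$ for $d=1$ and of 1 for $d\ge2$. By the continuity theorem \cite{feller} and monotonicity, the first function tends to 1 at $v=1$. Finally, $1-P(t)\le r(0)t_0\to0$. This proves Eq.~(\ref{early}).

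\subsection{Long Times in One Dimension}

Branching and coalescence now matter at leading order. We project on the position of the nearest excitation, a choice suggested by the shielding property of reversible coalescence \cite{benavraham}.

With $n_0=0$ the two half-lines evolve independently. Let $Q_b(t)$ be the survival probability of the right half-line when the waiting period ends at rate $bn_1$. Since $(n_{-1}+n_1)/2\le f_0\le n_{-1}+n_1$,
\begin{equation}
Q_\epsilon(t)^2\le P(t)\le Q_{\epsilon/2}(t)^2.
\label{halves}
\end{equation}
Let $\cH_b$ and $J_b$ be the half-line versions of Eqs.~(\ref{form}) and (\ref{J}), with $b=\epsilon$ or $\epsilon/2$. Let $\xi\ge1$ be the position of the nearest excitation, with distribution $\pi_x=c(1-c)^{x-1}$.

Given $g$, put $\phi_x=\av{g\,|\,\xi=x}$ and $\psi_x=\av{g\,|\,\xi=x,n_{x+1}=1}$. By Jensen's inequality, flips of $x+1$ with $\xi=x$ contribute at least $c\pi_x(\psi_x-\phi_x)^2$ to $\cH_b$. Flips of $x$ that move $\xi$ between $x$ and $x+1$ contribute at least $c\pi_x(\psi_x-\phi_{x+1})^2$. These flips are all distinct. With $h_x=1-\phi_x$, it follows that
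\begin{equation}
s\|1-g\|^2+\cH_b(g)\ge\sum_{x\ge1}\pi_x\left[sh_x^2+\frac c2(h_{x+1}-h_x)^2\right]+\frac{c^2}2(1-h_1)^2.
\label{half}
\end{equation}

The minimum of the sum at fixed $h_1$ has the form $Mh_1^2$. Since $\pi_{x+1}=(1-c)\pi_x$,
\begin{equation}
M=cs+\min_\rho\left[\frac{c^2}2(1-\rho)^2+(1-c)M\rho^2\right].
\end{equation}
Write $M=c^2a/2$. The minimizer is $h_x=h_1\rho^{x-1}$ with $\rho=1/[1+(1-c)a]$, and
\begin{equation}
a[c+(1-c)a]=(2s/c)[1+(1-c)a].
\end{equation}
If $s/c\to0$, then $a\to0$ and $a(c+a)\simeq2s/c$. Minimizing Eq.~(\ref{half}) over $h_1$ gives $J_b\ge M/(1+a)\simeq M$.

For a matching upper bound, take $1-g=\rho^{\xi-1}[1-(1-\rho)n_{\xi+1}/2]$. Only the two kinds of flips above change $g$. They change it by $\rho^{x-1}(1-\rho)/2$ and by $\rho^{x-1}(1-\rho)(1+\rho n_{x+2})/2$, respectively. Together with $s\|1-g\|^2$, they therefore cost at most $(1+3c)M$. The remaining term is $b\av{n_1g^2}\le Kc^3a^2=o(M)$. Thus, whenever $s/c\to0$,
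\begin{equation}
\frac{J_b(s)}s\simeq\frac c{c+a}\simeq\frac2{1+\sqrt{1+8s/c^3}}.
\label{Jb}
\end{equation}
The right side is the transform of the density associated with $\Phi(c^3t/8)$.

Consider a sequence $t\ge t_0$ along which $z=c^3t/8$ has a finite limit, possibly zero. Then $s=p/t$ satisfies $s/c\to0$. The Laplace--Stieltjes transform in $v$ of $[1-Q_b(tv)]/\sqrt z$ is asymptotic to $2/(\sqrt z+\sqrt{z+p})$, which converges. By the continuity theorem and Eq.~(\ref{halves}), the concave functions $[1-P(tv)]/\sqrt z$ and $[1-\Phi(zv)^2]/\sqrt z$ have the same limit. That limit is smooth with positive slope for $v>0$. Differentiating at $v=1$ gives Eq.~(\ref{late1}).

For sequences with $z\to\infty$ we need a bound on $\lambda_0$. Take a half-line function with $\|g\|=1$, and put $\alpha^2=\av{n_1g^2}$ and $\beta^2=\av{n_{\xi+1}g^2}$, with $\beta\ge0$. Removing the excitation at $\xi+1$ maps $\{n_{\xi+1}=1\}$ bijectively onto $\{n_{\xi+1}=0\}$. Removing the one at $\xi$ maps it bijectively onto $\{\xi\ge2\}$. Each removal has rate 1 and divides the equilibrium weight by $\epsilon$. The reverse triangle inequality gives
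\begin{equation}
\cH_{\epsilon/2}(g)\ge\left[\beta-\sqrt{\epsilon(1-\beta^2)}\right]^2+\left[\beta-\sqrt{\epsilon(1-\alpha^2)}\right]^2+\frac\epsilon2\alpha^2.
\end{equation}
If the left side is at most $c^3$, then $\alpha^2=O(c^2)$ and $\beta^2=c+O(c^2)$. The first two terms then sum to at least
\begin{equation}
\frac\epsilon2\left[\sqrt{1-\alpha^2}-\sqrt{1-\beta^2}\right]^2=\frac{c^3}8[1+O(c)].
\end{equation}
Adding the two half-lines gives $\lambda_0\ge(1-Kc)c^3/4$.

In the other direction, for any fixed $z_1$, monotonicity eventually gives $r(t)\le r(8z_1/c^3)\simeq-c^3\Phi'(z_1)/[4\Phi(z_1)]$. Letting $z_1\to\infty$ shows that $r(t)\simeq c^3/4$. This completes the derivation of Eq.~(\ref{late1}).

\subsection{Long Times in Three or More Dimensions}

For every $d\ge2$, Eq.~(\ref{early}) gives $r(t_0)\simeq1/\tau$. Since $\lambda_0\le r(t)\le r(t_0)$ for $t\ge t_0$, Eq.~(\ref{late}) follows once we show
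\begin{equation}
\lambda_0\ge[1-o(1)]/\tau.
\label{goal}
\end{equation}
This bound excludes slower decay caused by rare environments. It does not follow from Eq.~(\ref{sandwich}), because a normalized $g$ may have a very small mean.

We may restrict attention to functions of finitely many sites with $\|g\|=1$ and $\cH(g)\le2/\tau$. Write $\cE=\cH(g)/c^2$. For a bond $b=(xy)$, let $g_{ij}$ denote $g$ at $(n_x,n_y)=(i,j)$. Set $\Delta_b=g_{10}-g_{01}$ and $\beta_b=\|\Delta_b\|$. Then
\begin{equation}
\tfrac12\Delta_b^2\le(g_{11}-g_{10})^2+(g_{11}-g_{01})^2,\qquad
\sum_b\beta_b^2\le4d\,\cE.
\label{swap}
\end{equation}
The second inequality follows from the first because each flip is counted at most $2d$ times.

Now let $d\ge3$, so that $\cE\le K$, and put $v_x=\|\nabla_xg\|$. We have $v_x^2=c\|g_{11}-g_{01}\|^2+(1-c)\|g_{10}-g_{00}\|^2$, and $v_y^2$ is obtained by interchanging $g_{10}$ and $g_{01}$. Hence $|v_x-v_y|\le\beta_b$.

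Extend $v$ to the origin by $v_0=v_{e_1}$. This increases the sum of squared differences by at most a constant factor, since the neighbors of the origin are joined by short paths that avoid it. As $v$ has finite support, the Sobolev inequality on $\mathbb{Z}^d$ gives
\begin{equation}
\Big(\sum_xv_x^{\kappa}\Big)^{2/\kappa}\le K\sum_b\beta_b^2\le K,\qquad\kappa=\frac{2d}{d-2}.
\end{equation}
There are of order $L$ dyadic radii $2\le R\le c^{-1/4}$. For one of them, the sum of $v_x^\kappa$ over the shell $R/2\le|x|_\infty\le R$ is at most $K/L$. Let $\Lambda=\{0<|x|_\infty\le R+1\}$. H\"older's inequality gives
\begin{equation}
\sum_{\rm shell}v_x^2=o(R^2),\qquad\sum_{x\in\Lambda}v_x^2\le KR^2.
\label{shell}
\end{equation}

Let $\bar g$ be the average of $g$ over the sites of $\Lambda$, and let $w_x$ be the same average conditioned on $n_x=1$. Both are functions of the sites outside $\Lambda$, and $\|w_x-\bar g\|\le v_x$. The Efron--Stein inequality for independent variables gives
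\begin{equation}
1-\|\bar g\|^2\le c\sum_{x\in\Lambda}v_x^2\le KcR^2\to0.
\end{equation}
Let $E_R$ be the part of $E$ involving only sites with $|x|_\infty\le R$. The derivation of Eq.~(\ref{project}) applies with the outside configuration held fixed. It yields $\av{E_R(w)}\le(1+2dc)\cE$.

Choose a cutoff $0\le\chi_x\le1$ that equals 1 for $|x|_\infty\le R/2$, vanishes for $|x|_\infty\ge R$, and has increments at most $2/R$. Put $\tilde w_x=\bar g+\chi_x(w_x-\bar g)$, which equals $\bar g$ outside a finite set. Letting $\sigma\to0$ in Eq.~(\ref{C}) gives $E(\tilde w)\ge C(0)\bar g^2$. Moreover,
\begin{equation}
\tilde w_x-\tilde w_y=\chi_x(w_x-w_y)+(\chi_x-\chi_y)(w_y-\bar g).
\end{equation}
By the triangle inequality and Eq.~(\ref{shell}),
\begin{equation}
\sqrt{C(0)}\,\|\bar g\|\le\av{E_R(w)}^{1/2}+\frac KR\Big(\sum_{\rm shell}v_x^2\Big)^{1/2}\le\sqrt{(1+2dc)\cE}+o(1).
\end{equation}
Thus $\cE\ge C(0)-o(1)$, which is Eq.~(\ref{goal}).

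\subsection{Long Times in Two Dimensions}

Here $\cE\le K/L$. We use the square root of the excitation density in the ensemble weighted by $g^2$,
\begin{equation}
u_x=\av{g^2\,|\,n_x=1}^{1/2},
\end{equation}
in analogy with the Hoffmann-Ostenhof inequality of quantum mechanics \cite{ho}. Next to the origin it is small, since the last term of $\cH$ gives $u_x^2\le\cE$ for $x\sim0$. We bound its gradient by $\cE$, show that it recovers at a distance close to $c^{-1/2}$, and compute the cost of that recovery.

For a bond $b=(xy)$, let $O_b$ be the event that no other neighbor of $x$ or $y$ is excited, and put $\alpha_b=\|\Delta_b{\bf1}_{O_b}\|$. On these events the first inequality in Eq.~(\ref{swap}) counts each flip at most once, so $\frac12\sum_b\alpha_b^2\le\cE$.

To treat the complement of $O_b$, let $x'\ne y$ be a neighbor of $x$. When $x$ is excited, an excitation at $x'$ can be removed. Therefore
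\begin{equation}
\|n_{x'}g_{10}\|\le\sqrt c\,\big(\|g_{10}|_{n_{x'}=0}\|+\|\nabla_{x'}g_{10}\|\big)\le K\sqrt c\,(u_x+\sqrt{\cE}).
\end{equation}
Also $\|n_{x'}g_{01}\|\le\|n_{x'}g_{10}\|+\beta_b$. Neighbors of $y$ are treated symmetrically. Splitting $u_x^2-u_y^2=(1-c)\av{\Delta_b(g_{10}+g_{01})}$ over $O_b$ and its complement, we obtain
\begin{equation}
|u_x^2-u_y^2|\le\alpha_b(u_x+u_y)+K\beta_b\left[\beta_b+\sqrt c\,(1+u_x+u_y)\right].
\end{equation}
Put $\delta=L^{-1/4}$ and $U_x=(u_x^2+\delta^2)^{1/2}$. Dividing by $U_x+U_y$ and using $\beta_b\le K\delta^2$ gives $|U_x-U_y|\le\alpha_b+K\delta\beta_b$.

Finally, set $V_x=\max(U_x,2\delta)$ and $V_0=2\delta$. For small $c$, $V$ equals $2\delta$ at all neighbors of the origin. Summing over all bonds of $\mathbb{Z}^2$ and using Eq.~(\ref{swap}),
\begin{equation}
\tfrac12\sum_{(xy)}(V_x-V_y)^2\le(1+K\delta)\cE.
\label{gradV}
\end{equation}

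To show that the density recovers, we use a result of Hartarsky, Martinelli, and Toninelli, namely Theorem 1(b) of Ref.~\cite{hmt} together with their comparison of Dirichlet forms. Consider the FA model on a connected graph of $n$ sites and bounded degree, conditioned to contain an excitation. As $c\to0$, its relaxation time is at most $Kn/c$ times the largest effective resistance in the graph. We apply this to an $\ell\times2\ell$ rectangle with $\ell=\lceil\sqrt{L/c}\,\rceil$. Its resistances are $O(\ln\ell)$, so the conditional variance of any function is at most $KL^2/c^2$ times its Dirichlet form.

Call an $\ell\times\ell$ block \emph{sparse} if it holds fewer than $(1-\delta)c\ell^2$ excitations. By Chebyshev's inequality, this has probability $q\le L^{-1/2}$. Stack $\lceil L^2\rceil$ semi-infinite rows of blocks in the positive quadrant, starting at $(1,1)$. In one of these rows, the flips contribute at most $\cD(g)/L^2\le Kc^2/L^3$ to $\cD(g)$. Number its blocks $0,1,\dots$, and let $Y$ be the index of the first block that is not sparse.

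Let $\bar g_j$ be the average of $g$ over blocks $j$ and $j+1$, conditioned on their union containing an excitation. Put $\eta_j=\|(g-\bar g_j){\bf1}_{Y\in\{j,j+1\}}\|$. The bound on the relaxation time gives $\sum_j\eta_j^2\le K/L$. Since $\bar g_j$ does not depend on these two blocks, $\|\bar g_j{\bf1}_{Y=j+1}\|^2=q\|\bar g_j{\bf1}_{Y=j}\|^2$. Hence
\begin{equation}
\|g{\bf1}_{Y=j+1}\|\le2\eta_j+\sqrt q\,\|g{\bf1}_{Y=j}\|.
\end{equation}
Squaring and summing gives $\|g{\bf1}_{Y\ge1}\|^2\le K/L+2q\to0$. For the first block $B$ of the row, therefore,
\begin{equation}
\frac1{\ell^2}\sum_{x\in B}V_x^2\ge\frac1{c\ell^2}\Big\langle g^2\sum_{x\in B}n_x\Big\rangle\ge(1-\delta)\|g{\bf1}_{Y=0}\|^2=1-o(1).
\end{equation}
By the Poincar\'e inequality on a square and Eq.~(\ref{gradV}), the spatial variance of $V$ over $B$ is at most $K\cE\to0$. Its mean over $B$ thus satisfies $\bar V\ge1-o(1)$.

Since $V$ is constant outside a finite set, the Cauchy--Schwarz inequality in Fourier space gives
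\begin{equation}
(\bar V-V_0)^2\le\Big[\tfrac12\sum_{(xy)}(V_x-V_y)^2\Big]\int\frac{\dd^2k}{(2\pi)^2}\frac{|1-\hat B(k)|^2}{\omega(k)},\qquad
\hat B(k)=\frac1{\ell^2}\sum_{x\in B}e^{ik\cdot x}.
\end{equation}
The block lies within distance $KL^2\ell$ of the origin, so $|1-\hat B|\le\min(2,KL^2\ell|k|)$. The region $|k|<1/\ell$ therefore contributes $O(\ln L)$ to the integral. Elsewhere $|\hat B|\le K/(\ell|k|)$, and the contribution is $\pi^{-1}\ln\ell+O(1)$. The integral is thus $L/(2\pi)+O(\ln L)$. With Eq.~(\ref{gradV}), this gives $\cE\ge[1-o(1)]2\pi/L$, which is Eq.~(\ref{goal}).

\subsection{Exchange of Excited Sites}

While the origin is excited, its neighbors flip without constraint. The number $j$ of excited neighbors rises at rate $(2d-j)\epsilon$ and falls at rate $j$. The origin flips at rate 1 when $j\ge1$. From any $j$, the probability of a flip within time $1/c$ is bounded below, which gives the exponential bounds in Eq.~(\ref{X1}).

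An exchange starts from $j=1$ with probability $1-O(c)$. After an exponential time of rate $2+O(c)$, either the origin flips or $j$ falls to zero, each with probability $1/2+O(c)$. From $j=0$, attempts occur at rate $2d\epsilon$. Each lasts a time of order 1 and flips the origin with probability $1/2+O(c)$. The remaining wait, multiplied by $c$, therefore converges to an exponential of rate $d$. This proves Eq.~(\ref{X1}).

\section{Fragile Glass Former Models}
\label{sec6}

\subsection{Arrhenius Peaks}

We use a theorem of Chung, Diaconis, and Graham \cite{cdg}. In an initially empty East chain with a permanent excitation at its end, the farthest site that can be excited using at most $n$ other excitations at a time is at distance $2^n-1$.

The same barrier applies in $d$ dimensions (see also Ref.~\cite{cfm}). Only sites with nonpositive coordinates influence the origin. Group them into layers by their $\ell^1$ distance from the origin, and call a layer occupied if it contains an excitation. A flip in layer $j$ requires layer $j+1$ to be occupied, so the layer occupations follow allowed East moves. Conversely, the one-dimensional moves can be performed along any directed path. Thus $k(x)$ is exactly the height needed to excite the origin from a source at $-x$, and $0<\gamma_x<\infty$.

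Let $T_x$ be the time to excite the origin in the finite box of Sec.~\ref{sec4}, started with the source alone. We first show that, for fixed $k$ and $u$,
\begin{equation}
1-P(t)=c\sum_{0<|x|<R}{\rm Prob}(T_x\le t)+O(c^2),\qquad t\le uc^{-k},\quad R=2^{k+1}.
\label{dilute}
\end{equation}
If layers $0,\dots,R-1$ are initially empty, exciting the origin requires $k+2$ simultaneous excitations in these layers. In equilibrium, such configurations have probability $O(c^{k+2})$. They are entered at the same rate as they are left, which is also $O(c^{k+2})$. Hence
\begin{equation}
{\rm Prob}(\mbox{layers $0,\dots,R-1$ start empty and the origin flips by time $t$})\le K(1+t)c^{k+2}=O(c^2).
\label{rare}
\end{equation}

The probability that layers $0,\dots,2R-1$ initially contain two or more excitations is also $O(c^2)$. In the remaining case, these layers contain a single excitation, at some $-x$ with $0<|x|<R$. This has probability $c+O(c^2)$ for each $x$. The dynamics then coincides with that of the finite box until a site of layer $R$ becomes excited. Applying Eq.~(\ref{rare}) with each such site as the origin shows that this exception has total probability $O(c^2)$. This proves Eq.~(\ref{dilute}).

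Next we find the law of $T_x$. Exponential limits of this kind are known for $d=1$ \cite{fmrt}, and the order of magnitude of $\av{T_x}$ is known for all $d$ \cite{cfm}. Let $h(\zeta)$ be the mean of $\exp(-p\epsilon^{k(x)}T_x)$ when the box starts in configuration $\zeta$, which has $|\zeta|$ excitations besides the source. By detailed balance, $h$ minimizes
\begin{equation}
p\sum_\zeta\epsilon^{|\zeta|}h(\zeta)^2+\sum_{\zeta\leftrightarrow\zeta'}\epsilon^{\max(|\zeta|,|\zeta'|)-k(x)}[h(\zeta)-h(\zeta')]^2,
\end{equation}
subject to $h=1$ on $\{n_0=1\}$. The second sum counts each pair of configurations connected by an allowed flip once.

This problem is finite dimensional, and $0\le h\le1$. Trial functions that are constant across all flips of height below $k(x)$ have bounded cost. Any limit of the minimizers as $\epsilon\to0$ is therefore constant across those flips. Among such functions, it minimizes $ph(\emptyset)^2$ plus the sum of squared differences over flips of height $k(x)$. By the definition of $\gamma_x$, this amounts to minimizing $ph(\emptyset)^2+\gamma_x[1-h(\emptyset)]^2$. Thus $h(\emptyset)\to\gamma_x/(p+\gamma_x)$, so $c^{k(x)}T_x$ converges to an exponential of rate $\gamma_x$.

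Equation~(\ref{dilute}) now gives
\begin{equation}
\frac{1-P(uc^{-k})}c\to N_k-\sum_{x:\,k(x)=k}e^{-\gamma_xu},\qquad
N_k=\binom{2^k-1+d}d-1,
\label{plateau}
\end{equation}
where $N_k$ counts the sites with $k(x)\le k$. By concavity we may differentiate in $u$. Using Eq.~(\ref{XP}) and $\av{\tx(0)}\simeq1/(dc^2)$, we find that $X_0(uc^{-k})$ is asymptotic to twice the right side of Eq.~(\ref{peaks}).

An excited origin can flip only if one of its $d$ facilitating neighbors has been excited, and these neighbors do not feel the origin. Thus $1-P_1(t)\le d[c+1-P(t)]$. Since $X_n$ is decreasing, Eq.~(\ref{XP}) implies
\begin{equation}
X_n(t)\le\av{\tx(n)}[1-P_n(t)]/t.
\label{Xbound}
\end{equation}
Hence $X_1(uc^{-k})=O(c^k)$, which is negligible. This proves Eq.~(\ref{peaks}).

\subsection{Moments Below and Above the Mean}

In the East model the history of $f_0$ does not depend on $n_0$. The functions $X_1$ and $X_0$ are averages of $\exp(-\int_0^tf_0)$ and $\exp(-\epsilon\int_0^tf_0)$ over the same histories, so $X_1\le X_0$.

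Let $0<m<1$, and fix $k$ with $k(1-m)>2$. Equations~(\ref{plateau}) and (\ref{Xbound}) give $X(t)\le\min[1,K/(ct)]$ for $t\le c^{-k}$. For later times, $X(t)\le K/(c^2t)$, which contributes $O(c^{k(1-m)-2})\to0$ to the moment. Dominated convergence and $X(u/c)\to e^{-u}/2$ then give $\av{\tx^m}\simeq\Gamma(1+m)/(2c^m)$.

For $m>1$ we use two results of Chleboun, Faggionato, and Martinelli \cite{cfm}. Put $\Theta=L^2/(2d\ln2)$. Their Theorem 1 states that the inverse spectral gap on $\mathbb{Z}^d$ is $T_{\rm rel}=e^{\Theta[1+o(1)]}$. Their Theorem 3 and the remark following it cover a cube of side $2^{\lfloor L/(d\ln2)\rfloor}$ whose facilitating boundary is permanently excited. Starting from the empty cube, the mean time to excite the far corner is also $e^{\Theta[1+o(1)]}$.

The function $(1-n_0)g$ has Dirichlet form $(1-c)\cH(g)$ and variance at least $c(1-c)\|g\|^2$. Hence $\lambda_0\ge c/T_{\rm rel}$. For every fixed $a>0$, it follows that
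\begin{equation}
F(a)\equiv\ln\av{\tp(0)^a}\le[a+o(1)]\Theta.
\end{equation}

For a lower bound, use $\av{\tp(0)}=\max_g[2\av g-\cH(g)]$. Restrict $g$ to functions on the cube, with its far corner at the origin. Exciting the boundary can only increase $\cH(g)$. Therefore $\av{\tp(0)}$ is at least the corresponding equilibrium mean in the cube with excited boundary. The cube has at most $1/c$ sites, so it is empty with probability bounded below. This gives $F(1)\ge[1-o(1)]\Theta$.

Now $F$ is convex, with $F(0)=0$. Thus $F(a)\ge aF(1)$ for $a\ge1$, and $F(a)\ge2F(1)-F(2-a)$ for $0<a<1$. Consequently $F(a)\simeq a\Theta$ for all $a>0$. Equation~(\ref{mom}) and $X_1\le X_0$ give the last line of Table~\ref{tab}.

\section{Discussion}
\label{sec7}

For the FA model, the fitted quantities of Ref.~\cite{jgc} can now be replaced by exact low-temperature values. In $d=1$, the exponents 5.2 and 8.4 of the second and third exchange moments become 5 and 8, and the stretched exponential cutoff is replaced by $\Phi|\Phi'|$. For $d\ge2$ the exponents are $2m$, with an additional factor $L^{m-1}$ in $d=2$. Independent walkers describe the early flip rate correctly, but for $d\le2$ they would make it vanish at long times. In the interacting model it saturates, at $c^3/4$ for $d=1$ and at $2\pi c^2/L$ for $d=2$.

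For the East model, the scaling of $\av{\tx}$ is isolated among the moments. Equations~(\ref{XP}) and (\ref{plateau}) give the mean that would be recorded with a finite observation window,
\begin{equation}
\av{\min(\tx,c^{-a})}\simeq\frac{N_k}{2dc},\qquad k<a<k+1,\quad k\ge1.
\label{window}
\end{equation}
This is a vanishing fraction of $1/(2dc^2)$, however large the fixed exponent $a$.

A similar restriction applies to the number of events. By Eq.~(\ref{peaks}), a sample of $c^{-b}$ exchanges is unlikely to contain one longer than $c^{-k}$ when $k>b+1$. Its average is then $O(1/c)$ in probability, whatever the correlations between events. This bears on the proposal of Ref.~\cite{jgc} to infer $c$ from measured exchange times. For a liquid described by the East model at low temperature, a window of Arrhenius length should be analyzed with Eq.~(\ref{window}) rather than with the $c^{-2}$ law.

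All of these results are asymptotic. We have not evaluated the corrections at moderate temperature, which can be large in $d=2$. For the East model with $m>1$, we have determined only the leading term of $\ln\av{\tx^m}$. The corresponding amplitudes would require the distribution at times comparable to the relaxation time, which the present analysis does not provide.

\begin{thebibliography}{99}
\bibitem{ediger} M. D. Ediger, Annu. Rev. Phys. Chem. {\bf51}, 99 (2000).
\bibitem{fa} G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. {\bf53}, 1244 (1984).
\bibitem{east} J. J\"ackle and S. Eisinger, Z. Phys. B {\bf84}, 115 (1991).
\bibitem{jgc} Y. Jung, J. P. Garrahan, and D. Chandler, J. Chem. Phys. {\bf123}, 084509 (2005); arXiv:cond-mat/0504535.
\bibitem{cmrt} N. Cancrini, F. Martinelli, C. Roberto, and C. Toninelli, Probab. Theory Relat. Fields {\bf140}, 459 (2008).
\bibitem{shapira} A. Shapira, \emph{A note on the Fredrickson--Andersen one spin facilitated model in stationarity}, arXiv:2005.13327.
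\bibitem{jms} R. L. Jack, P. Mayer, and P. Sollich, J. Stat. Mech. (2006) P03006; arXiv:cond-mat/0601529.
\bibitem{se} P. Sollich and M. R. Evans, Phys. Rev. Lett. {\bf83}, 3238 (1999).
\bibitem{cdg} F. Chung, P. Diaconis, and R. Graham, Adv. Appl. Math. {\bf27}, 192 (2001).
\bibitem{fmrt} A. Faggionato, F. Martinelli, C. Roberto, and C. Toninelli, Commun. Math. Phys. {\bf309}, 459 (2012).
\bibitem{cfm} P. Chleboun, A. Faggionato, and F. Martinelli, Ann. Probab. {\bf44}, 1817 (2016); arXiv:1404.7257.
\bibitem{teomy} E. Teomy and Y. Shokef, Phys. Rev. E {\bf92}, 032133 (2015); arXiv:1504.07229.
\bibitem{sza} A. Szabo, R. Zwanzig, and N. Agmon, Phys. Rev. Lett. {\bf61}, 2496 (1988).
\bibitem{zha} C. Zha and Y. Jin, \emph{Dynamical theory of the East model. II. A path-probability formalism}, arXiv:2611.23008.
\bibitem{aldous} D. Aldous and J. A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs} (unfinished monograph, 2002), Chap. 3.
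\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Chap. XIII.
\bibitem{benavraham} D. ben-Avraham, \emph{Diffusion-limited coalescence, $A+A\leftrightarrow A$, with a trap}, arXiv:cond-mat/9802214.
\bibitem{ho} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A {\bf16}, 1782 (1977).
\bibitem{hmt} I. Hartarsky, F. Martinelli, and C. Toninelli, Ann. Appl. Probab. {\bf32}, 2841 (2022); arXiv:2006.01426.
\end{thebibliography}

\end{document}
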